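\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Db}{\mathbf D}
\newcommand{\D}{\mathrm D}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\pp}{\mathfrak p}
\newcommand{\1}{\mathbf 1}
\newcommand{\tl}{\widetilde}
\newcommand{\RG}{R\varGamma}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
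\DeclareMathOperator{\supp}{supp}

\title{The Lefschetz measure and hyperbolic localization\\ for subanalytic correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach to every quasi-finite subanalytic correspondence a finitely additive, integer-valued measure. For all constructible sheaves at once, the local contributions in the Lefschetz formula are the integrals of traces on stalks against this measure, and this essentially characterizes it. The measure is carried by expanding directions and disintegrates canonically over the fixed point set. We deduce a local trace function which commutes with proper direct images and with products, and we extend it to a class of correspondences for which neither projection need be quasi-finite. It agrees with the function of Ike, Matsui and Takeuchi wherever the latter is defined. No smoothness, transversality or hyperbolicity is assumed.
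\end{abstract}

\section{Introduction}

The Lefschetz fixed point formula splits a global trace into contributions from the components of the fixed point set, but it does not say how to compute them. Let $\phi$ be an endomorphism of a real analytic manifold $X$, let $F$ be an $\R$-constructible complex on $X$, and let $\Phi\colon\phi^{-1}F\to F$ be a morphism. When $F$ has compact support, Kashiwara \cite{Ka} wrote the trace of $\Phi$ on $H^*(X;F)$ as a sum of numbers $c(F,\Phi)_M$, one for each fixed point component $M$. Goresky and MacPherson \cite{GM} computed them under a weak hyperbolicity assumption.

Suppose instead that $M$ is smooth and that $1$ is nowhere an eigenvalue of the induced endomorphism $\phi'$ of the normal bundle $T_MX$. Then Ike, Matsui and Takeuchi \cite[Theorem 1.2]{IMT} proved
\begin{equation}\label{eq:IMT}
LC(F,\Phi)_M=CC(\theta(F,\Phi)_M),\qquad c(F,\Phi)_M=\int_M\theta(F,\Phi)_M\,d\chi ,
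\end{equation}
which answers for such components a question in \cite[(1.12)]{GM}. Here $LC$ is the Lefschetz cycle of \cite{MT}. The constructible function $\theta(F,\Phi)_M$ is the trace of $\Phi$ on the stalks of the hyperbolic localization of the specialization $\nu_M(F)$ along an expanding subbundle of $T_MX$. Ike \cite{Ike2} gave a second proof, using shrinking subbundles.

In this paper we replace the expanding subbundle by a measure which does not depend on $F$ and which exists for arbitrary maps, and also for correspondences. Our setting is the following. A \emph{space} is a bounded locally closed subanalytic subset of some $\R^n$, and a map of spaces is a continuous map with subanalytic graph. A \emph{correspondence} is a map $\gamma=(\gamma_1,\gamma_2)\colon C\to X\times X$, and $\Fix(\gamma)=\{\gamma_1=\gamma_2\}\subset C$. Given a constructible $F$ on $X$ and a morphism $u\colon\gamma_1^{-1}F\to\gamma_2^!F$, each compact open subset $M$ of $\Fix(\gamma)$ has a local contribution $c(F,u)_M$. A self-map is the case $\gamma=(\phi,\id)$.

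We call $\gamma$ \emph{quasi-finite} if $\gamma_2$ has finite fibers. Then the adjoint $\gamma_{2!}\gamma_1^{-1}F\to F$ of $u$ gives a morphism $u_y\colon F_{\gamma_1(y)}\to F_{\gamma_2(y)}$ for each $y\in C$. Choose a triangulation of $X$ such that the sheaves $H^j(F)$ are constant on the open simplices. If $\gamma_1(y)$ and $\gamma_2(y)$ lie in the same open simplex, the two stalks are identified and we set
\begin{equation}\label{eq:tru}
\tr_u(y)=\sum_j(-1)^j\tr H^j(u_y).
\end{equation}
Otherwise we set $\tr_u(y)=0$. Our first result is a formula in terms of stalks alone.

\begin{thm}\label{thm:A}
There is a unique way of attaching to every quasi-finite correspondence $\gamma$ a finitely additive $\C$-valued function $\mu_\gamma$ on the relatively compact subanalytic subsets of $C$ so that the following hold.
\begin{enumerate}
\item If $\gamma'$ is isomorphic to a closed subcorrespondence of $\gamma$, then $\mu_{\gamma'}$ is the restriction of $\mu_\gamma$.
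\item $\mu_\gamma(A)=0$ whenever $\gamma_1(A)\cap\gamma_2(A)=\emptyset$.
\item For every $(F,u)$, every compact open subset $M$ of $\Fix(\gamma)$, and every compact subanalytic neighborhood $N$ of $M$ with $N\cap\Fix(\gamma)=M$,
\[
c(F,u)_M=\int_N\tr_u\,d\mu_\gamma .
\]
\end{enumerate}
Moreover $\mu_\gamma$ takes integer values.
\end{thm}

We call $\mu_\gamma$ the \emph{Lefschetz measure}. For the identity map it is the Euler characteristic with compact supports $\chi$. In general the proof of uniqueness gives a recursion which computes it from degrees of maps.

Our second result extends $\theta(F,\Phi)_M$ and shows that it is functorial. We call $\gamma$ \emph{tame} if $X$ has a finite subanalytic partition $\{X_\alpha\}$ such that $\gamma_2$ has finite fibers on each $\gamma^{-1}(X_\alpha\times X_\alpha)$. This holds if either projection has finite fibers. It also holds for the graph of a rational self-map of a smooth complex projective surface, where both projections may have infinite fibers.

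\begin{thm}\label{thm:B}
To every pair $(F,u)$ on a tame correspondence $\gamma$ one can attach a locally constructible function $\theta(F,u)$ on $\Fix(\gamma)$ with the following properties.
\begin{enumerate}
\item $c(F,u)_M=\int_M\theta(F,u)\,d\chi$ for every compact open subset $M$ of $\Fix(\gamma)$.
\item $\theta(F,u)(x)$ depends only on the germ of $(\gamma,F,u)$ at $x$, up to subanalytic homeomorphism.
\item For every proper morphism $f$ of tame correspondences,
\[
\theta(Rf_*F,f_*u)=f_*\theta(F,u),
\]
where $f_*$ on the right is Euler integration along the fibers of the map of fixed point sets. Moreover $\theta(F\boxtimes F',u\boxtimes u')=\theta(F,u)\boxtimes\theta(F',u')$.
\item If $\gamma$ is quasi-finite and $C\subset\R^n$ is compact, there is a bounded subanalytic function $V\ge0$ on $C$, independent of $(F,u)$ and not necessarily continuous, such that
\[
\theta(F,u)(x)=\int_{\{y\in C\,:\,|y-x|\le V(y)\}}\tr_u\,d\mu_\gamma .
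\]
\item Under the assumptions of \eqref{eq:IMT}, $\theta(F,\Phi)=\theta(F,\Phi)_M$ on $M$.
\end{enumerate}
\end{thm}

The sets in (iv) are unique up to null sets (Theorem \ref{thm:dis}). By (v), the Lagrangian cycle $CC(\theta(F,u))$ extends the Lefschetz cycle. Property (iii) extends the direct image theorem for Lefschetz cycles in \cite{MT} to maps which need not be differentiable and to arbitrary fixed point sets. Tameness cannot be omitted: Example \ref{ex:sharp} is a smooth correspondence, meeting the diagonal cleanly, for which no function satisfies (i) and (ii). We do not claim that tameness is necessary for each individual correspondence. We also leave open whether $\theta(F,u)$ is $\C$-constructible for holomorphic data.

Let us describe the proof and its sources. A correspondence rarely preserves a triangulation, but it does fix many ultrafilters of subanalytic sets, which we call invariant types. In Section \ref{sec:3} we identify the functions on the invariant types with a group of trace kernels. Trace kernels are due to Kashiwara and Schapira \cite{KS2} and were adapted to fixed point formulas by Ike \cite{Ike1}. Our group is a concrete form of the twisted Hochschild homology studied for $\ell$-adic sheaves by Gaitsgory and Varshavsky \cite{GV}, and our restriction operation follows Varshavsky \cite{Va}. Section \ref{sec:4} constructs the measure. Additive Lefschetz numbers of \emph{invariant} sets were considered in \cite{MM}; here it is essential that the sets need not be invariant. In Section \ref{sec:5} we show that the support of the measure consists of expanding types, and that on it the correspondence satisfies an inequality of the kind introduced by Caristi \cite{Ca}. The valuation argument used there is modeled on the theory of $H$-fields \cite{AD}. Section \ref{sec:6} treats tame correspondences, and Section \ref{sec:7} contains examples.

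\section{Preliminary notions and results}\label{sec:2}

We follow \cite{KS} for sheaves and omit the letter $R$ from derived direct images. We say \emph{definable} for globally subanalytic. We use freely triangulation, cell decomposition and the definable Tietze theorem \cite{vdD1}, as well as the H\"older continuity of continuous definable functions on compact sets. A \emph{cell} is a set definably homeomorphic to an open simplex. A triangulation of a space is the finite partition into cells given by a definable homeomorphism onto a union of open simplices of a finite complex. We write $\Db(X)$ for the bounded derived category of $\C$-sheaves which are constructible for some triangulation, $\omega_X$ for the dualizing complex, $\D$ for Verdier duality and $\delta$ for the diagonal map.

A morphism $f\colon\gamma\to\gamma'$ is a pair of maps $X\to X'$ and $C\to C'$, both written $f$, which commute with the projections. It is \emph{proper} if both maps are. A \emph{subcorrespondence} $(Z,B)$ consists of locally closed definable sets $Z\subset X$ and $B\subset C$ with $\gamma(B)\subset Z\times Z$. It is open, closed or compact if both sets are. We put $\gamma_Z=(Z,\gamma^{-1}(Z\times Z))$.

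Since $\gamma^!(\D F\boxtimes F)\simeq R\mathcal Hom(\gamma_1^{-1}F,\gamma_2^!F)$, the morphism $u$ and the evaluation map give
\begin{equation}\label{eq:kernel}
\gamma_!\C_C\longrightarrow \D F\boxtimes F\longrightarrow\delta_*\omega_X .
\end{equation}
The composite lies in $\Hom(\gamma_!\C_C,\delta_*\omega_X)=H^0(\Fix(\gamma);\omega_{\Fix(\gamma)})$, and $c(F,u)_M$ is its integral over $M$; see \cite{SGA5,Va}. For $\gamma=(\phi,\id)$ this is Kashiwara's number, since his chain of morphisms is the Verdier dual of \eqref{eq:kernel}. The real analytic setting reduces to ours by taking a relatively compact subanalytic open set $U$ and the correspondence $(U,U\cap\phi^{-1}U)$. If only $M\cap\supp F$ is compact, one first replaces $\gamma$ by $\gamma_{\supp F}$.

A \emph{type} on a definable set $C$ is an ultrafilter $p$ of the Boolean algebra of its definable subsets. The types form a compact space $\tl C$ with the basis of open and closed sets $\tl A=\{p: A\in p\}$. The locally constant functions on $\tl C$ are the constructible functions on $C$. A property holds \emph{at $p$} if it holds on some member of $p$, and $\dim p$ is the least dimension of a member. Definable maps, continuous or not, act on types. The germs at $p$ of definable functions form an ordered field $\R\langle p\rangle$. A bounded germ $W$ has a standard part $\st(W)\in\R$, and it is \emph{infinitesimal} if $\st(W)=0$. We shall use three facts.

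\begin{itemize}
\item[(T1)] If $A\in p$, $A\subset Z$ and $\dim Z=\dim p$, then the interior of $A$ in $Z$ belongs to $p$.
\item[(T2)] $\dim f(p)\le\dim p$, with equality if and only if $f$ is injective on some member of $p$.
\item[(T3)] There are finitely many positive infinitesimals $t_1,\dots,t_r\in\R\langle p\rangle$, with $t_{i+1}<t_i^N$ for all $N$, such that every positive infinitesimal lies between $t_i^N$ and $t_i^{1/N}$ for some $i$ and $N$.
\end{itemize}
The first two are elementary dimension theory. The third follows from the Wilkie inequality \cite[\S5]{vdD2}: the value group of $\R\langle p\rangle$, for the valuation ring of bounded germs, has dimension at most $\dim p$ over $\mathbb Q$.

\begin{dfn}
A type $p$ on $C$ is \emph{invariant} if $\gamma_1(p)=\gamma_2(p)$. We denote by $S_\gamma$ the set of invariant types and by $\CF(S_\gamma)$ the space of locally constant $\C$-valued functions on it.
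\end{dfn}

A type is not invariant exactly when it has a member $A$ with $\gamma_1(A)\cap\gamma_2(A)=\emptyset$. Hence $S_\gamma$ is closed, and $\CF(S_\gamma)$ is a quotient of the space of constructible functions on $C$. By compactness,
\begin{equation}\label{eq:null}
\tl A\cap S_\gamma=\emptyset\iff A\text{ is a finite union of definable sets $A_k$ with }\gamma_1(A_k)\cap\gamma_2(A_k)=\emptyset.
\end{equation}
Let $\gamma$ be quasi-finite. Over the cells of a fine triangulation $\gamma_2$ is a trivial covering, so the function \eqref{eq:tru} is constructible. Refining the triangulation changes it only where $\gamma_1(y)$ and $\gamma_2(y)$ lie in different cells. Thus $\tr_u$ is well defined in $\CF(S_\gamma)$.

\begin{dfn}
A \emph{chart} is a subcorrespondence $(Z,B)$ such that $B$ is open in $\gamma_2^{-1}(Z)$. It is an \emph{elementary chart at $p\in S_\gamma$} if $Z$ and $B$ are cells of dimension $\dim p$, $B\in p$, and $\gamma_2\colon B\to Z$ is an open embedding.
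\end{dfn}

\begin{lem}\label{lem:chart}
Let $\gamma$ be quasi-finite, $p\in S_\gamma$, $B_0\in p$ and $Z_0\in\gamma_2(p)$. Then there is an elementary chart $(Z,B)$ at $p$ with $Z\subset Z_0$ and $B\subset B_0$.
\end{lem}

\begin{proof}
Take a cell $Z\subset Z_0$ of dimension $\dim p$ which belongs to $\gamma_2(p)$. Then $\gamma_2^{-1}(Z)$ has dimension $\dim p$, and $\gamma_1^{-1}(Z)\in p$. By (T1) and (T2) there is a cell $B\in p$, open in $\gamma_2^{-1}(Z)$ and contained in $B_0\cap\gamma_1^{-1}(Z)$, on which $\gamma_2$ is injective. Now apply invariance of domain.
\end{proof}

\section{Some properties of trace kernels}\label{sec:3}

For a triangulation $T$ of $X$, let $\Db_T\subset\Db(X\times X)$ consist of the objects whose cohomology sheaves are constant on the products of two cells. The union $\Db^\boxtimes$ of these categories is the triangulated subcategory generated by the objects $F\boxtimes G$.

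\begin{dfn}
For any correspondence $\gamma$, let $\HH^j(\gamma)$ be the vector space generated by symbols $[K,a,b]$, where
\[
K\in\Db^\boxtimes,\qquad a\colon\gamma_!\C_C\to K[j],\qquad b\colon K\to\delta_*\omega_X .
\]
The relations are bilinearity in $(a,b)$ and $[K',w[j]\circ a,b']=[K,a,b'\circ w]$ for $w\colon K\to K'$. For $j=0$ we put $\Cl[K,a,b]=b\circ a\in H^0(\Fix(\gamma);\omega_{\Fix(\gamma)})$. The class of \eqref{eq:kernel} is written $[F,u]$.
\end{dfn}

There is an obvious external product. For a proper $f\colon\gamma\to\gamma'$ we define $f_*[K,a,b]$ by applying $(f\times f)_*$ and composing with the morphisms induced by $\C_{C'}\to f_*\C_C$ and $f_*\omega_X\to\omega_{X'}$.

We can also restrict to a chart $(Z,B)$. Write $i_1$ and $i_2$ for the inclusion of $Z$ in the first and in the second factor. The exchange morphism
\begin{equation}\label{eq:exch}
i_2^{-1}i_1^!K\longrightarrow i_1^!i_2^{-1}K=:K_Z
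\end{equation}
is an isomorphism for $K=F\boxtimes G$ by the K\"unneth formula, and hence for every $K\in\Db^\boxtimes$. This is the reason for working in $\Db^\boxtimes$. The open inclusion $B\subset\gamma_2^{-1}(Z)$ gives $i_{1!}(\gamma|_B)_!\C_B\to i_2^{-1}\gamma_!\C_C$, so $a$ induces $a_Z\colon(\gamma|_B)_!\C_B\to K_Z[j]$. Since $i_2^{-1}i_1^!\delta_*\omega_X\simeq\delta_*\omega_Z$, the inverse of \eqref{eq:exch} and $b$ induce $b_Z\colon K_Z\to\delta_*\omega_Z$. We set $[K,a,b]|_{(Z,B)}=[K_Z,a_Z,b_Z]$.

\begin{lem}\label{lem:formal}
\begin{enumerate}
\item Restriction and direct image are transitive, and both commute with external products.
\item If $f\colon\gamma\to\gamma'$ is proper and $(Z,B)$ is a chart of $\gamma'$, then $(f^{-1}Z,f^{-1}B)$ is a chart of $\gamma$ and $(f_*\xi)|_{(Z,B)}=f_*\bigl(\xi|_{(f^{-1}Z,f^{-1}B)}\bigr)$.
\item On the classes $[F,u]$, the three operations are the usual restriction, direct image and external product of $(F,u)$.
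\item $\Cl$ commutes with direct images, external products and restriction to open subcorrespondences.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(Z',B')$ be a chart of $(Z,B)$. An exchange isomorphism identifies $(K_Z)_{Z'}$ with $K_{Z'}$. The cartesian square for $Z'\subset X$ is pasted from four squares, and its exchange morphism is the composite of theirs. This identifies the two morphisms $b$. The two morphisms $a$ are both induced by the open inclusion $B'\subset\gamma_2^{-1}(Z')$. The rest of (i) follows from the composition of adjunctions and the K\"unneth formula.

For (ii), base change for $i_2^{-1}$ and for $i_1^!$ gives $((f\times f)_*K)_Z\simeq(f\times f)_*K_{f^{-1}Z}$. These base change isomorphisms commute with \eqref{eq:exch}, with $\C\to f_*\C$ and with $f_*\omega\to\omega$, so they respect $a$ and $b$.

For (iii), we have $(\D F\boxtimes F)_Z\simeq\D(F|_Z)\boxtimes F|_Z$ and $(f\times f)_*(\D F\boxtimes F)\simeq\D f_*F\boxtimes f_*F$. The compatibility of these isomorphisms with evaluation, and assertion (iv), are the standard compatibilities in the proof of the Lefschetz--Verdier formula \cite{SGA5,Va}.
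\end{proof}

\begin{lem}\label{lem:les}
\begin{enumerate}
\item There are objects $K_T\in\Db_T$ with $\HH^j(\gamma)=\varinjlim_TH^j(C;\gamma^!K_T)$. If $\sigma$ is a cell of $T$ which is open in $X$, then $K_T|_{\sigma\times\sigma}\simeq\omega_\sigma\boxtimes\C_\sigma$, with the evaluation map as $b$.
\item For a closed definable $Y\subset X$ with complement $U$, direct image and restriction fit into an exact sequence
\[
\cdots\to\HH^j(\gamma_Y)\to\HH^j(\gamma)\to\HH^j(\gamma_U)\to\HH^{j+1}(\gamma_Y)\to\cdots .
\]
\item If $X$ is a disjoint union of open cells $\sigma$, then $\HH^j(\gamma)=\bigoplus_\sigma\HH^j(\gamma_\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
The sheaves $\C_{\sigma\times\sigma'}$, ordered by dimension, form an exceptional collection which generates $\Db_T$, and the total Ext spaces in $\Db(X\times X)$ are finite-dimensional. A subcategory generated in this way is admissible \cite[Theorem 3.2]{Bo}; in particular its inclusion has a triangulated right adjoint $R_T$. Put $K_T=R_T\delta_*\omega_X$. For $K\in\Db_T$, every $b\colon K\to\delta_*\omega_X$ factors uniquely through $K_T$. This gives the formula for $\HH^j(\gamma)$.

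Let $T$ be compatible with $Y$, and let $k$ be the inclusion of $Y\times Y$ or of $U\times U$. Both $k^{-1}$ and $k_*$ preserve constructibility for products of cells, so $R_T$ commutes with $k_*$. Apply $R_T\delta_*$ to the triangle formed by $\omega_X$ and the direct images of $\omega_Y$ and $\omega_U$. Then take $H^j(C;\gamma^!\,\cdot\,)$ and pass to the limit over $T$. This proves (ii). Restricting the same triangle to $U\times U$ shows that $K_T$ restricts to the corresponding object for $U$.

For a single cell $\sigma$, the space $\Hom(\C_{\sigma\times\sigma},\delta_*\omega_\sigma[l])$ is $H^l(\sigma;\omega_\sigma)$. Hence $K_T=\omega_\sigma\boxtimes\C_\sigma$, which completes (i). In (iii), $K_T$ vanishes outside $\bigcup_\sigma\sigma\times\sigma$ for every $T$.
\end{proof}

Thus, if $\xi\in\HH^j(\gamma)$ and $T$ is fine enough, the restriction of $\xi$ over an open cell $\sigma$ is represented by a class
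\begin{equation}\label{eq:asigma}
a_\sigma\in H^j(\gamma^{-1}(\sigma\times\sigma);\gamma_2^!\C_\sigma).
\end{equation}
Passing to a smaller open cell restricts $a_\sigma$.

For the rest of this section all correspondences are quasi-finite. On an elementary chart $(Z,B)$ we have $\gamma_2^!\C_Z=\C_B$, and we put $e=[\C_Z,1]$.

\begin{lem}\label{lem:tau}
Let $\xi\in\HH^0(\gamma)$ and $p\in S_\gamma$. On some elementary chart at $p$, the class $\xi$ restricts to $m\,e$ with $m\in\C$. The number $\tau(\xi)(p):=m$ does not depend on the chart. This defines a linear map
\[
\tau\colon\HH^0(\gamma)\longrightarrow\CF(S_\gamma)
\]
which commutes with restrictions and external products and satisfies $\tau[F,u]=\tr_u$. It takes the direct image from a closed subcorrespondence to extension by zero.
\end{lem}

\begin{proof}
Restrict $\xi$ to an elementary chart $(Z,B)$ and apply \eqref{eq:asigma} to the open cell $\sigma\subset Z$ which belongs to $\gamma_2(p)$. Then $a_\sigma$ is a locally constant function, and we shrink $B$ so that it is constant. This gives $m$.

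The class $e$ is not zero. Otherwise it would vanish for some $T$, and the function $1$ would vanish on $B\cap\gamma^{-1}(\sigma\times\sigma)$ for the cell $\sigma\in\gamma_2(p)$; but this set belongs to $p$. Any two elementary charts at $p$ contain a third, and $e$ restricts to $e$. So $m$ is well defined, and $\tau$ commutes with restrictions.

If $F|_Z$ is constant, then $u|_B$ is an endomorphism of a complex of vector spaces, and $[F,u]$ restricts to its alternating trace times $e$. Hence $\tau[F,u]=\tr_u$. In particular, if $\xi|_{(Z,B)}=m\,e$, then $\tau(\xi)=m$ at all invariant types in $\tl B$, so $\tau(\xi)$ is locally constant. For external products use products of charts. For the last assertion, choose $(Z,B)$ either inside the subcorrespondence or with $B$ disjoint from it, and apply Lemma \ref{lem:formal}(ii).
\end{proof}

\begin{thm}\label{thm:iso}
If $\gamma$ is quasi-finite, then $\HH^j(\gamma)=0$ for $j\ne0$, and $\tau\colon\HH^0(\gamma)\to\CF(S_\gamma)$ is an isomorphism.
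\end{thm}

\begin{proof}
We use induction on $d=\dim X$, starting from the empty space. Note that $\dim C\le d$.

Let $\xi\in\HH^j(\gamma)$, and assume that $j\ne0$ or that $\tau(\xi)=0$. Choose $T$ and classes $a_\sigma$ as in \eqref{eq:asigma} for its $d$-cells. Triangulate $C$ compatibly with the sets $\gamma^{-1}(\sigma\times\sigma)$ and so that $\gamma_2$ is injective on each cell. Let $C^\circ$ be the union of the $d$-cells of $C$ contained in these sets. On each such cell $\gamma_2$ is an open embedding, so $a_\sigma$ vanishes there if $j\neq0$ and is constant if $j=0$.

Let $A$ be the union of the cells of $C^\circ$ on which $a_\sigma\ne0$. Since $\tau(\xi)=0$ when $j=0$, we have $\tl A\cap S_\gamma=\emptyset$. Write $A=\bigcup A_k$ as in \eqref{eq:null}. Refine $T$ so that it is compatible with the sets $\gamma_2(A_k)$ and with the image under $\gamma_2$ of the cells of $C$ of dimension $<d$. Then $\gamma^{-1}(\sigma'\times\sigma')\subset C^\circ\setminus A$ for each new $d$-cell $\sigma'$. Hence $\xi$ restricts to zero over the union $U$ of these cells.

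By Lemma \ref{lem:les}(ii), $\xi$ comes from some $\xi'\in\HH^j(\gamma_Y)$, where $Y=X\setminus U$ has dimension $<d$. If $j=0$, then $\tau(\xi')=0$ by Lemma \ref{lem:tau}. In both cases $\xi'=0$ by induction.

Now let $g$ be a constructible function on $C$. Choose a union $U$ of open $d$-cells, with $\dim(X\setminus U)<d$, over which $\gamma_2$ is a local homeomorphism and $g$ is locally constant. The class $[\C_U,g]\in\HH^0(\gamma_U)$ has image $g$ under $\tau$. It lifts to some $\xi\in\HH^0(\gamma)$, because $\HH^1(\gamma_Y)=0$ for $Y=X\setminus U$. As $S_\gamma=S_{\gamma_U}\sqcup S_{\gamma_Y}$, the function $g-\tau(\xi)$ is supported on $S_{\gamma_Y}$. It lies in the image of $\tau$ by induction.
\end{proof}

For a proper morphism $f\colon\gamma\to\gamma'$ we can now define $f_!=\tau f_*\tau^{-1}\colon\CF(S_\gamma)\to\CF(S_{\gamma'})$.

\begin{prp}\label{prp:push}
\begin{enumerate}
\item $f_!\tr_u=\tr_{f_*u}$, and $f_!$ commutes with restriction to charts of $\gamma'$.
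\item $f_!(g\cdot f^*h)=(f_!g)\cdot h$ for $g\in\CF(S_\gamma)$ and $h\in\CF(S_{\gamma'})$.
\item If $(Z,B)$ is a subcorrespondence of $\gamma'$ and a morphism $s\colon(Z,B)\to\gamma$ lifts its inclusion, then $f_!\1_{s(B)}=\1_B$.
\end{enumerate}
\end{prp}

\begin{proof}
Assertion (i) follows from Lemmas \ref{lem:formal} and \ref{lem:tau}. For (ii), restrict to a chart on which $h$ is constant. In (iii), the left side vanishes outside $\tl B$ by (ii). At a type in $\tl B$, restrict to an elementary chart inside $(Z,B)$. There the section $s$ is a closed embedding, so $\1_{s(B)}=s_!1$, and $f_!s_!=\id$.
\end{proof}

\section{Index formula for local contributions}\label{sec:4}

In this section and the next, all correspondences are quasi-finite.

\begin{dfn}
If $\gamma$ is compact and $g\in\CF(S_\gamma)$, we set
\[
\mu_\gamma(g)=\int_{\Fix(\gamma)}\Cl(\tau^{-1}g).
\]
For a general $\gamma$ and a constructible function $g$ with compact support in $C$, we apply this to a compact subcorrespondence containing the support. We write $\mu_\gamma(A)=\mu_\gamma(\1_A)$ and $\int_Ag\,d\mu_\gamma=\mu_\gamma(\1_Ag)$.
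\end{dfn}

By Lemma \ref{lem:formal}(iv) and Lemma \ref{lem:tau}, the choice of the compact subcorrespondence does not matter. For compact correspondences the same lemmas give
\begin{equation}\label{eq:mu}
\mu_{\gamma'}(f_!g)=\mu_\gamma(g),\qquad \mu_{\gamma\times\gamma'}(g\boxtimes g')=\mu_\gamma(g)\,\mu_{\gamma'}(g').
\end{equation}
If $\gamma$ is the identity of a compact space, then $\mu_\gamma=\chi$. Indeed, for a cell $A$ the function $\1_A$ is $\tau[\C_A,\id]$, and we take the direct image to a point.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Properties (i) and (ii) hold by construction. Let $\xi\in\HH^0(\gamma)$, and let $M$ and $N$ be as in (iii). Take a compact subcorrespondence $(Z,N)$, and let $\xi_N$ be the class on it with $\tau(\xi_N)=\tau(\xi)|_{\tl N}$. By Theorem \ref{thm:iso}, $\xi$ and the direct image of $\xi_N$ have the same restriction to the interior of $N$. Therefore
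\begin{equation}\label{eq:index}
\int_M\Cl(\xi)=\int_M\Cl(\xi_N)=\int_N\tau(\xi)\,d\mu_\gamma .
\end{equation}
For $\xi=[F,u]$ this is (iii).

Now let $\mu$ be any rule satisfying (i)--(iii). We show by induction on $d=\dim A$ that $\mu_\gamma(A)$ is determined and is an integer. By (i) we may assume that $C=\overline A$ and that $X$ is compact of dimension $d$. Triangulate $X$. By (ii) and induction we may assume $A\subset\gamma^{-1}(\Sigma\times\Sigma)$ for a $d$-cell $\Sigma$. After a further subdivision we may assume that $A$ is the image of a continuous section of $\gamma_2$ over a $d$-cell $\sigma\subset\Sigma$.

This section extends continuously to $\overline\sigma$, because its cluster set at a boundary point is connected and lies in a finite fiber. So we are reduced to a map $\phi\colon\overline\sigma\to\overline\Sigma$, which we extend to a self-map of the simplex $\overline\Sigma$. We must determine $\mu_\phi(\sigma)$.

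By (iii) for the constant sheaf, $\mu_\psi(\overline\Sigma)=1$ for every self-map $\psi$ of $\overline\Sigma$. This settles $d=0$. If $\psi=\phi$ on the closed set $\overline\Sigma\setminus\sigma$, it follows from (i) that $\mu_\phi(\sigma)=\mu_\psi(\sigma)$. The set $Y=\phi(\partial\sigma)$ has dimension $<d$, so there is a small closed simplex $D\subset\sigma\setminus Y$ homothetic to $\overline\sigma$. Let $\rho\colon\overline\sigma\to\overline\sigma$ be the homothety onto $\overline\sigma$ on $D$, and the radial projection to $\partial\sigma$ outside $D$. Take $\psi=\phi\circ\rho$ on $\overline\sigma$ and $\psi=\phi$ elsewhere.

Then $\psi$ maps $\sigma\setminus D$ and $\partial D$ into $Y$. In particular it has no fixed point on $\partial D$, and by (iii) the number $\mu_\psi(D)$ is the classical fixed point index of $\psi$ on $D$. By (ii), the set $\sigma\setminus(D\cup Y)$ has measure zero. Hence
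\[
\mu_\phi(\sigma)=\operatorname{ind}(\psi,D)+\mu_\psi(\sigma\cap Y),
\]
and the induction hypothesis applies to the last term.
\end{proof}

We shall need a Fubini theorem relating $\mu=\mu_\gamma$ to Euler integration. Fix a finite definable partition of $C$ into pieces on which $\gamma_2$ is injective. Let $\phi(y)$ be the point in the piece of $y$ with $\gamma_2(\phi(y))=\gamma_1(y)$ if there is one, and put $\phi(y)=y$ otherwise. Then $\phi(p)=p$ for every $p\in S_\gamma$, and the germ of $\phi$ at $p$ does not depend on the partition. For a definable function $W$ on $C$ we write
\[
\Delta W=W\circ\phi-W .
\]

\begin{lem}\label{lem:fubini}
Let $\gamma$ be compact. Let $z\colon C\to\R^k$ and $V\colon C\to[0,\infty)$ be bounded and definable, not necessarily continuous, and put $H_t=\{y:|z(y)-t|\le V(y)\}$. For $g\in\CF(S_\gamma)$ the function $t\mapsto\mu(g\1_{H_t})$ on $\R^k$ is constructible. If $|\Delta z|\le\Delta V$ at every $p\in S_\gamma$ with $g(p)\neq0$, then
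\[
\int_{\R^k}\mu(g\1_{H_t})\,d\chi(t)=\mu(g).
\]
\end{lem}

\begin{proof}
Let $P$ be a large closed ball in $\R^k$. On $\gamma\times\id_P$ consider the function $G(y,t)=g(y)\1_{H_t}(y)$, and let $\pi$ and $\pi_P$ be the projections to $\gamma$ and $\id_P$. Restriction to the chart $(\{t\},\{t\})$ shows that $(\pi_{P!}G)(t)=\mu(g\1_{H_t})$. So this function is constructible, and by \eqref{eq:mu} its Euler integral equals $\mu(\pi_!G)$. It remains to show that $\pi_!G=g$. By Proposition \ref{prp:push}(ii), it suffices to check this at a type $p$ with $g(p)\ne0$.

Choose an elementary chart $(Z,B)$ at $p$ on which $g$ is constant and the following hold. On $B$ we have $z=z_0\circ\gamma_2$ and $V=V_0\circ\gamma_2$ with $z_0,V_0$ continuous on $Z$, and
\[
|z_0\circ\gamma_1-z_0\circ\gamma_2|\le V_0\circ\gamma_1-V_0\circ\gamma_2 .
\]
The set $L=\{(w,t):|z_0(w)-t|\le V_0(w)\}$ is closed in $Z\times P$. By the triangle inequality, $(\gamma_2(y),t)\in L$ implies $(\gamma_1(y),t)\in L$ for $y\in B$. Restriction of sections thus gives a morphism $u$ for the sheaf $\C_L$ on $(Z\times P,B\times P)$, and $G=g(p)\tr_u$ there. The map $L\to Z$ is proper and its fibers are nonempty closed balls. So $\pi_*(\C_L,u)=(\C_Z,1)$, and Proposition \ref{prp:push}(i) gives $\pi_!G(p)=g(p)$.
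\end{proof}

\section{Hyperbolic localization and local trace functions}\label{sec:5}

Let $\gamma$ be compact. After a similarity we may assume $C\subset[1,2]^n$, and we write $y=(y_1,\dots,y_n)$ for the coordinates. For $p\in S_\gamma$, the point $\st(p):=\st(y)$ lies in $\Fix(\gamma)$ by continuity of $\gamma$. Since $\phi(p)=p$, the germ $\Delta y$ is infinitesimal at $p$.

\begin{dfn}
The \emph{expanding set} $E\subset S_\gamma$ is the support of $\mu$. That is, $p\in E$ if every member of $p$ has a definable subset of nonzero measure. For $x\in\Fix(\gamma)$, we let $E_x$ be the interior in $E$ of $\{p\in E:\st(p)=x\}$.
\end{dfn}

The set $E$ is closed. By compactness, $\mu(g)$ depends only on $g|_E$. The next lemma explains the name.

\begin{lem}\label{lem:exp}
Let $W$ be a positive definable function on a definable set $A\subset C$. If $W$ is infinitesimal at every type in $E\cap\tl A$, then $\Delta W>0$ at every type in $E\cap\tl A$.
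\end{lem}

\begin{proof}
We may assume that $W\le1$, and we extend $W$ by $1$ outside $A$. Let $A'$ be a definable subset of $A\cap\{\Delta W\le0\}$. Apply Lemma \ref{lem:fubini} with $z=(1+W)/2$ and $V=(1-W)/2$, so that $H_t=\{W\le t\le1\}$. We obtain
\[
\mu(A')=\int_{[0,1]}\mu(A'\cap\{W\le t\})\,d\chi(t).
\]
The integrand is $0$ for $t=0$. For $t>0$ it is $\mu(A')$, because $W\le t$ at all types in $E\cap\tl A$. Since $\chi((0,1])=0$, we get $\mu(A')=0$. Hence $A\cap\{\Delta W\le0\}$ belongs to no type in $E$.
\end{proof}

\begin{prp}\label{prp:caristi}
There is a bounded definable function $V\ge0$ on $C$ such that, at every type in $E$,
\begin{equation}\label{eq:caristi}
V\text{ is infinitesimal}\qquad\text{and}\qquad|\Delta y|\le\Delta V .
\end{equation}
\end{prp}

\begin{proof}
It suffices to find $V$ near a given $p\in E$. Indeed, finitely many disjoint sets $\tl A$ then cover $E$, and the local functions can be pasted because $\phi$ fixes each invariant type.

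Let $I$ be the set of nonnegative germs at $p$ which are infinitesimal at all types of $E$ in some neighborhood of $p$. It contains $|\Delta y|$. If $\Delta y=0$ at $p$, take $V=0$. Otherwise (T3) gives a positive $W\in I$ such that each element of $I$ is at most $W^{1/N}$ for some $N$. Choose $A\in p$ such that $W$ is positive on $A$ and infinitesimal on $E\cap\tl A$, and put $r=(W\circ\phi)/W$.

Lemma \ref{lem:exp} applies to $Wy_i^N$ and to $Wy_i^{-N}$ for every integer $N\geq 0$. Since $1\le y_i\le2$, it gives
\[
r>\bigl(1+|\Delta y_i|/2\bigr)^N\ge1+N|\Delta y_i|/2
\]
at every type in $E\cap\tl A$. As $N$ is arbitrary and $\Delta y$ is infinitesimal, the function
\begin{equation}\label{eq:kappa}
\kappa=|\Delta y|\big/\min(1,r-1)
\end{equation}
is infinitesimal at all these types. Thus $\kappa\in I$, and so $\kappa\le W^{1/N}$ at $p$ for some $N\geq1$.

Put $V=W^{1/N}/(2^{1/N}-1)$. By concavity, $r^{1/N}-1\ge(2^{1/N}-1)\min(1,r-1)$. Hence
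\[
\Delta V\ge W^{1/N}\min(1,r-1)\ge|\Delta y|
\]
at $p$, and therefore on some member of $p$.
\end{proof}

\begin{thm}\label{thm:dis}
Let $V\geq0$ be any bounded definable function satisfying \eqref{eq:caristi} on $E$, and put $H_x=\{y\in C:|y-x|\le V(y)\}$. Then $E\cap\tl H_x=E_x$ for $x\in\Fix(\gamma)$. For every $g\in\CF(S_\gamma)$, the function
\[
\theta(g)(x):=\mu(g\1_{H_x})
\]
on $\Fix(\gamma)$ is constructible and independent of $V$, and
\begin{equation}\label{eq:dis}
\mu(g)=\int_{\Fix(\gamma)}\theta(g)\,d\chi .
\end{equation}
Conversely, let $(H'_x)_{x\in\Fix(\gamma)}$ be definable sets such that $\mu(A\cap H'_x)=0$ whenever $x\notin\overline A$, and such that $\mu(g)=\int\mu(g\1_{H'_x})\,d\chi(x)$ for all $g$. Then $E\cap\tl{H'_x}=E_x$ for all $x$.
\end{thm}

\begin{proof}
Define $H_x$ for all $x\in\R^n$. Since $V$ is infinitesimal on $E$, every type in $E\cap\tl H_x$ has standard part $x$. So this open subset of $E$ is empty for $x\notin\Fix(\gamma)$, and is contained in $E_x$ otherwise.

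Conversely, suppose that all types in $E\cap\tl A$ have standard part $x$. On $A\setminus H_x$ the function $W=|y-x|-V$ is positive. At the types of $E$ which contain this set, it is infinitesimal and satisfies $\Delta W\le|\Delta y|-\Delta V\le0$. By Lemma \ref{lem:exp} there are no such types. Hence $E_x\subset\tl H_x$.

Multiplying $g$ by the characteristic function of $\{|\Delta y|\le\Delta V\}$ does not change $g|_E$. Constructibility and \eqref{eq:dis} now follow from Lemma \ref{lem:fubini} with $z=y$.

For the last assertion, the first assumption gives $E\cap\tl{H'_x}\subset E_x$. The sets $E_x$ are pairwise disjoint, so the second gives $\mu(A)=0$ for every definable $A\subset H_x\setminus H'_x$.
\end{proof}

The set $E_x$ and the measure on it do not change when $\gamma$ is replaced by a compact subcorrespondence whose source is a neighborhood of $x$. Their definitions involve no coordinates. So $\theta(g)(x)$ depends only on the germ of $(\gamma,g)$ at $x$, and we may use such neighborhoods to define $\theta(g)$ for noncompact $\gamma$ as well.

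\begin{dfn}
The \emph{local trace function} of $(F,u)$ is $\theta(F,u)=\theta(\tr_u)$.
\end{dfn}

\begin{prp}\label{prp:funct}
\begin{enumerate}
\item $\theta(f_!g)=f_*\theta(g)$ for every proper morphism $f\colon\gamma\to\gamma'$.
\item $\theta(g\boxtimes g')=\theta(g)\boxtimes\theta(g')$.
\item If $\pi\colon X\to P$ is a map with $\pi\circ\gamma_1=\pi\circ\gamma_2$, then $\theta$ commutes with restriction to the fibers of $\pi$.
\end{enumerate}
\end{prp}

\begin{proof}
We may assume that the correspondences are compact. We mark the objects attached to $\gamma'$ with a prime. First we show that
\begin{equation}\label{eq:fE}
f(E)\subset E',\qquad f(E_x)\subset E'_{f(x)} .
\end{equation}
For definable $A\subset C$ and $B\subset C'$, Proposition \ref{prp:push}(ii) and \eqref{eq:mu} give
\[
\mu(A\cap f^{-1}B)=\mu'(\1_B\,f_!\1_A).
\]
This vanishes if $\tl B\cap E'=\emptyset$, which proves the first inclusion. Now let $A\subset H_x$. The left side then vanishes whenever $f(x)\notin\overline B$. So the open subset $\{f_!\1_A\ne0\}$ of $E'$ consists of types with standard part $f(x)$, and thus lies in $E'_{f(x)}$. Taking $B=C'\setminus H'_{f(x)}$ proves the second inclusion.

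(i) By \eqref{eq:dis} and \eqref{eq:fE},
\[
\theta(f_!g)(x')=\mu(g\1_{f^{-1}H'_{x'}})=\int_{\Fix(\gamma)}\mu(g\1_{H_x\cap f^{-1}H'_{x'}})\,d\chi(x)=\int_{f(x)=x'}\theta(g)(x)\,d\chi(x).
\]

(ii) Let $E''$ be the expanding set of $\gamma\times\gamma'$, and apply \eqref{eq:fE} to the two projections. The first inclusion shows that the types of $E''$ containing $H_x\times H'_{x'}$ have standard part $(x,x')$, so they lie in $E''_{(x,x')}$. The second gives the converse. Now use \eqref{eq:mu}.

(iii) The function $W=|\pi\circ\gamma_2-\pi(\gamma_2(x))|$ is infinitesimal on $E_x$ and satisfies $\Delta W=0$ at invariant types. By Lemma \ref{lem:exp} it vanishes on $E_x$. The expanding set of the fiber is open in $E$, so $E_x$ is the same for $\gamma$ and for the fiber.
\end{proof}

Together with \eqref{eq:index} and Proposition \ref{prp:push}(i), these results prove Theorem \ref{thm:B}(i)--(iv) for quasi-finite correspondences. We now prove (v).

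Recall from \cite{IMT} that $\theta(F,\Phi)_M$ is the trace function of $i^!(\nu_M(F)|_{\mathcal E})$, where $\mathcal E$ is a local expanding subbundle and $i$ is the zero section. By \cite[Proposition 4.6]{Ike2}, it is also the trace function of $i^{-1}\RG_{\mathcal S}\nu_M(F)$ for a local shrinking subbundle $\mathcal S$.

\begin{thm}\label{thm:compare}
Let $X$ and $\phi$ be real analytic. Assume that the fixed point set $M$ is a submanifold near $x$ and that $1$ is not an eigenvalue of $\phi'_x$. Then $\theta(F,\Phi)=\theta(F,\Phi)_M$ near $x$.
\end{thm}

\begin{proof}
We work in a small neighborhood of $x$. Choose $\lambda>1$ such that $\phi'_x$ has no eigenvalue in $[1,\lambda]$ and none of modulus $\lambda$. The eigenvalues of modulus $>\lambda$ and $<\lambda$ give a splitting $T_MX=\G_+\oplus\G_-$, in which $\G_+$ is expanding and $\G_-$ is shrinking. Take coordinates $y=(m,v_+,v_-)$ in which $M=\{v=0\}$, where $v=(v_+,v_-)$, and in which this is the coordinate splitting. Choose Euclidean norms for which $\phi'_x$ multiplies lengths by more than $\lambda$ on $\G_+$ and by less than $\lambda$ on $\G_-$.

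On the cone $Q=\{|v_-|\le|v_+|\}$ we then have
\[
|v_-\circ\phi|\le\lambda|v_+|\le|v_+\circ\phi|,\qquad|\Delta y|=O(|v_+|).
\]
Thus $\phi(Q)\subset Q$ and $Q\cap\phi^{-1}(M)=M$. For a large constant $L$, the function $V=L|v_+|$ satisfies $|\Delta y|\le\Delta V$ on $Q$. The morphism $\Phi$ induces one for $G=F_Q$, and an endomorphism of $\RG_MG|_M$. Let $\vartheta$ be the trace function of the latter. We show that both functions in the theorem are equal to $\vartheta$.

Let $p\in E\setminus\tl M$ and put $w=\st(v/|v|)$. Lemma \ref{lem:exp}, applied to $|v|$, gives $|\phi'(w)|\ge1$. Since $\phi(p)=p$, the vector $\phi'(w)$ has the same direction as $w$. So $w$ is an eigenvector with real eigenvalue $\ge1$, and $w\in\G_+$. It follows that $E\subset\tl Q$. Hence $V$ satisfies \eqref{eq:caristi}, and $\theta(F,\Phi)=\theta(G,\Phi)$.

For $x_0\in M$ and small $\varepsilon>0$, put $U=\{y\in Q:|y-x_0|+V(y)<\varepsilon\}$. The function in this inequality does not decrease under $\phi$, so $Q\cap\phi^{-1}(U)\subset U$. Therefore $\Phi$ induces a morphism $\phi^{-1}G_U\to G_U$. Its global trace is the trace on $\RG_c(U;G)\simeq\RG_{\{x_0\}}(X;G)$. For $x'\in M$ we have $E_{x'}\subset\tl U$ if $|x'-x_0|<\varepsilon$, and $H_{x'}\cap U=\emptyset$ otherwise. Thus Theorem \ref{thm:A} and \eqref{eq:dis} give
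\[
\tr\bigl(\Phi\mid\RG_{\{x_0\}}(X;G)\bigr)=\int_{|x'-x_0|<\varepsilon}\theta(G,\Phi)(x')\,d\chi(x').
\]
The same formula for $\RG_MG|_M$ and the identity of $M$ shows that the left side is also the integral of $\vartheta$ over this ball. Integration over small open balls is the duality on constructible functions, which is an involution \cite[\S9.7]{KS}. Hence $\theta(G,\Phi)=\vartheta$.

Finally, $\nu_M(F_{X\setminus Q})$ is supported in $\{|v_+|\le|v_-|\}$ and vanishes on the zero section, so it vanishes on $\G_+$. Using $\mathcal E=\G_+$, we get $\theta(F,\Phi)_M=\theta(G,\Phi)_M$. The support of $\nu_M(G)$ meets $\G_-$ only in the zero section. Using $\mathcal S=\G_-$, we see that $\theta(G,\Phi)_M$ is the trace function of $i^!\nu_M(G)\simeq\RG_MG|_M$, which is $\vartheta$.
\end{proof}

\section{Tame correspondences}\label{sec:6}

By (T2) and \eqref{eq:null}, a correspondence is tame if and only if $\dim\gamma_2(p)=\dim p$ for all $p\in S_\gamma$. In particular the condition is symmetric in $\gamma_1$ and $\gamma_2$. For a tame correspondence the stalk maps $u_y$ need not exist. We shall instead cover its invariant types by quasi-finite correspondences.

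\begin{lem}\label{lem:gen}
For every type $q$ there is a finite tuple $s$ of bounded germs at $q$ such that every bounded germ is of the form $\Psi(s)$ with $\Psi\colon\R^m\to\R$ continuous and definable.
\end{lem}

\begin{proof}
Take $t_1,\dots,t_r$ as in (T3). Let $\pp_0$ be the set of infinitesimals, and for $i\geq1$ put $\pp_i=\{W:|W|\le t_i^N\text{ for all }N\}$. Then $\pp_r=0$. For a tuple $s$ of bounded germs, let $d_i(s)$ be the least dimension of a compact definable set $Y$ with $\dist(s,Y)\in\pp_i$. This number is at most $\dim q$, and it does not decrease when $s$ is lengthened. Choose $s$ so that all the $d_i(s)$ are maximal.

Every bounded germ is constant modulo $\pp_0$. So it suffices to find, for each $W\in\pp_{i-1}$, a continuous definable $\Psi$ with $W-\Psi(s)\in\pp_i$.

Choose a compact $Y\subset\R^{m+1}$ of dimension $d=d_i(s,W)=d_i(s)$ with $\dist((s,W),Y)\in\pp_i$. We may take $Y$ to be the closure of one cell of a cylindrical decomposition. Its projection to $\R^m$ has dimension at least $d_i(s)$. So this cell is the graph of a continuous function $G$ on a $d$-cell $Y_0$. The frontier $Z$ of $Y_0$ is compact and has dimension $<d$.

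Let $(s',W')$ be a point of $Y$ nearest to $(s,W)$, chosen definably. Then $\dist(s',Z)\notin\pp_i$ and $W'\in\pp_{i-1}$. Hence $s'\in Y_0$, $W'=G(s')$, and $|W'|\le\dist(s',Z)^{1/N}$ for some $N$. Extend $G$ continuously to $\R^m\setminus Z$, truncate it at $\pm\dist(\,\cdot\,,Z)^{1/N}$, and extend it by zero on $Z$. (No truncation is needed if $Z$ is empty.) The resulting function $\Psi$ is continuous and satisfies $\Psi(s')=W'$. By H\"older continuity $\Psi(s)-\Psi(s')\in\pp_i$, so $W-\Psi(s)\in\pp_i$.
\end{proof}

\begin{dfn}
A \emph{model} of $\gamma$ over a subcorrespondence $(Z,B)$ is a proper morphism $f\colon\gamma'\to\gamma$ with $\gamma'$ quasi-finite, together with a morphism $s\colon(Z,B)\to\gamma'$ which lifts the inclusion.
\end{dfn}

\begin{prp}\label{prp:model}
If $\gamma$ is tame and $p\in S_\gamma$, then $\gamma$ has a model over some $(Z,B)$ with $B\in p$.
\end{prp}

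\begin{proof}
Put $q=\gamma_2(p)$ and take $s$ as in Lemma \ref{lem:gen}. Since $\gamma_2$ is injective on a member of $p$, it identifies $\R\langle q\rangle$ with $\R\langle p\rangle$. So there are cells $Z\in q$ and $B\in p$ with $\gamma(B)\subset Z\times Z$, on which the following hold. The tuple $s$ is continuous and bounded on $Z$, and there are continuous definable maps $\Psi_X,\Psi_C,\Psi_1$ on $\R^m$ with
\[
w=\Psi_X(s(w)),\qquad y=\Psi_C(s(\gamma_2y)),\qquad s(\gamma_1y)=\Psi_1(s(\gamma_2y))\qquad(w\in Z,\ y\in B).
\]
Put $X'=\overline{s(Z)}\cap\Psi_X^{-1}(X)$ and $C'=\overline{s(\gamma_2B)}\cap\Psi_C^{-1}(C)$. By continuity, $C'\subset X'$, the pair $\gamma'=(\Psi_1,\mathrm{incl})$ is a correspondence on $X'$, and $f=(\Psi_X,\Psi_C)$ is a proper morphism to $\gamma$. The lift is $(s,s\circ\gamma_2)$.
\end{proof}

Let $\gamma$ be tame. If $g\in\CF(S_\gamma)$ is supported in $\tl B$ and $(f,s)$ is a model over $(Z,B)$, we put
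\begin{equation}\label{eq:ext}
g'=\1_{s(B)}\,f^*g,\qquad\Lambda(g)=f_*\tau^{-1}(g')\in\HH^0(\gamma),\qquad\theta(g)=f_*\theta(g').
\end{equation}
These do not depend on the model. Indeed, the fiber product of two models over $\gamma$ is closed in their product, hence quasi-finite, and it is a model over the intersection of the two subcorrespondences. By Proposition \ref{prp:push}(ii) and (iii), each projection takes its function $g'$ to the function $g'$ of that factor. Now apply Proposition \ref{prp:funct}(i).

By Proposition \ref{prp:model} and the compactness of $S_\gamma$, formula \eqref{eq:ext} defines linear maps $\Lambda$ and $\theta$ on all of $\CF(S_\gamma)$. For quasi-finite $\gamma$ the identity is a model, so $\Lambda=\tau^{-1}$ and $\theta$ is unchanged. Models can be restricted to open subcorrespondences, multiplied, and composed with closed embeddings. Hence $\Lambda$ and $\theta$ are compatible with these three operations.

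\begin{prp}\label{prp:Lambda}
For tame $\gamma$, the map $\Lambda\colon\CF(S_\gamma)\to\HH^0(\gamma)$ is an isomorphism.
\end{prp}

\begin{proof}
We use induction on $\dim X$. Let $U$ be the union of the top-dimensional cells $\sigma$ of a triangulation refining the partition $\{X_\alpha\}$, and put $Y=X\setminus U$. Each $\gamma_\sigma$ is quasi-finite. By Lemma \ref{lem:les}(iii) and Theorem \ref{thm:iso}, $\HH^{-1}(\gamma_U)=0$ and $\Lambda$ is bijective for $\gamma_U$. It is bijective for $\gamma_Y$ by induction. Now compare the exact sequences
\[
0\to\CF(S_{\gamma_Y})\to\CF(S_\gamma)\to\CF(S_{\gamma_U})\to0,\qquad
0\to\HH^0(\gamma_Y)\to\HH^0(\gamma)\to\HH^0(\gamma_U).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Define $\theta(F,u)=\theta(\Lambda^{-1}[F,u])$. Assertions (iv) and (v) have been proved. Assertion (ii) and the product formula follow from the compatibilities above. For $g$ as in \eqref{eq:ext}, Lemma \ref{lem:formal}(iv), \eqref{eq:index} and \eqref{eq:dis} give
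\[
\int_M\Cl(\Lambda(g))=\int_{f^{-1}(M)\cap\Fix(\gamma')}\theta(g')\,d\chi=\int_M\theta(g)\,d\chi .
\]
This proves (i).

Finally let $h\colon\gamma\to\eta$ be a proper morphism of tame correspondences. We must show that $\theta(\Lambda^{-1}h_*\Lambda(g))=h_*\theta(g)$. By linearity we may assume that $g$ is supported in $B\cap h^{-1}(B_1)$, where $\gamma$ has a model $\gamma'$ over $(Z,B)$ and $\eta$ has a model $(\eta',s_1)$ over $(Z_1,B_1)$. Then $\gamma'\times_\eta\eta'$ is a model of $\gamma$ over $(Z\cap h^{-1}Z_1,B\cap h^{-1}B_1)$. Form $g'$ on this model.

By Proposition \ref{prp:push}(ii), the direct image of $g'$ on $\eta'$ is supported in $s_1(B_1)$. So it equals $g_1'$ for some $g_1\in\CF(S_\eta)$ supported in $B_1$. Transitivity of direct images gives $h_*\Lambda(g)=\Lambda(g_1)$, and Proposition \ref{prp:funct}(i) gives $h_*\theta(g)=\theta(g_1)$.
\end{proof}

\section{Some examples}\label{sec:7}

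In the first three examples $\gamma$ is the graph of a map $\phi$ with fixed point set $M$.

\begin{exm}\label{ex:nonexp}
Suppose that near $M$ there is a continuous subanalytic function $W\ge0$ which vanishes exactly on $M$ and satisfies $W\circ\phi\le W$. Then $E\subset\tl M$ by Lemma \ref{lem:exp}, and we may take $V=0$. So $\theta(F,\Phi)(x)$ is the trace of $\Phi$ on the stalk $F_x$.

The same conclusion may hold when $M$ is repelling. On $(\R/\mathbb Z)\times\R$ let $\phi(m,v)=(m+v,v+v^3)$. For $W=|v|$, the function \eqref{eq:kappa} is at least $1/|v|$, so it is not infinitesimal. Hence again $E\subset\tl M$. For the constant sheaf we get $\theta=1$, whereas $\RG_M\C_X$ has trace function $-1$. Both functions have Euler integral $0$. Thus the motion along $M$ affects $\theta$ when $1$ is an eigenvalue.
\end{exm}

\begin{exm}\label{ex:one}
Let $X$ be an interval and $x\in M$. The types with standard part $x$ are $x$ itself and its half-branches. Call a half-branch \emph{repelling} if it is invariant and $|\phi(y)-x|>|y-x|$ on it. By Lemma \ref{lem:exp}, only the repelling half-branches can belong to $E_x$. Each of them has measure $-1$, as we see from the constant sheaf on a small open interval with endpoint $x$. Therefore
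\[
\theta(F,\Phi)(x)=\tr_\Phi(x)-\sum_{p\text{ repelling}}\tr_\Phi(p).
\]
\end{exm}

\begin{exm}
Let $h$ be a continuous subanalytic function near $0\in\R^n$ with $h(0)=0$, and put $\phi(z)=(1+h(z))z$. The fixed point set $h^{-1}(0)$ is an arbitrary closed subanalytic germ through $0$. Take $F=\C_X$.

Away from $0$ the map preserves $z/|z|$, so $\theta$ is given on each ray by Proposition \ref{prp:funct}(iii) and Example \ref{ex:one}. At the origin we apply Proposition \ref{prp:funct}(i) to polar coordinates and obtain
\[
\theta(0)=1-\chi\bigl(\{\alpha\in S^{n-1}: h(\varepsilon\alpha)>0\text{ for all small }\varepsilon>0\}\bigr).
\]
For $h=z_1z_2$ on $\R^2$, the function $\theta$ equals $3$ at the origin and $1$ at the other points of the two axes.
\end{exm}

\begin{exm}\label{ex:sharp}
Let $Y$ be an elliptic curve, and let $X$ be the open disc bundle of a complex line bundle of degree $k\ne0$ on $Y$. Regard $Y$ as the zero section, and let $\gamma$ be the inclusion of $C=Y\times Y$ in $X\times X$. Take $F=\C_X$, and let $u\in\Hom(\C_C,\gamma_2^!\C_X)\simeq H_4(C;\C)$ be the fundamental class.

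Then $C$ meets the diagonal cleanly along $Y$, and $c(F,u)_Y=Y\cdot Y=k$. The germs of $(\gamma,F,u)$ at the points of $Y$ are all isomorphic. A function satisfying Theorem \ref{thm:B}(ii) would therefore be constant, with Euler integral $0$ because $\chi(Y)=0$. So Theorem \ref{thm:B} does not extend to all correspondences.
\end{exm}

\end{document}
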